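\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\Fpar{\mathbb{F}}
\def\calS{\mathcal{S}}
\def\Ft{\widetilde{F}}
\def\Gt{\widetilde{G}}

\title[Genus zero walks with interacting boundaries]{Genus zero walks with interacting boundaries:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonnet recently classified the generating functions of \emph{genus zero} quadrant walks whose contacts with the axes carry \emph{Boltzmann weights}. They are differentially transcendental, apart from one rational family and one algebraic family. His proof decides when a $q$-difference equation has a rational solution by means of tables obtained with computer algebra.

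We give a short proof of the same theorem, which can be checked by hand. We keep the reduction to a $q$-difference equation and replace the tables by two elementary arguments. One is a parity count at the fixed points of two involutions. The other uses the fact that a walk needs $n$ steps to reach abscissa~$n$.
\end{abstract}

\maketitle

\section*{Introduction}

Among the small step models of walks in the quadrant listed in~\cite{BM10}, five have a kernel curve of genus zero:
\begin{align*}
\calS_1&=\{(1,-1),(-1,1),(0,1)\}, & \calS_2&=\calS_1\cup\{(1,0)\},\\
\calS_3&=\{(1,-1),(-1,1),(1,1)\}, & \calS_4&=\calS_1\cup\calS_3,\qquad \calS_5=\calS_2\cup\calS_3.
\end{align*}
Their length generating functions are not D-finite \cite{MR09,MM14}. Dreyfus, Hardouin, Roques and Singer~\cite{DHRS20} proved that their complete generating functions satisfy no polynomial differential equation in the variables marking the endpoint. That proof gives a transcendental value to the length variable, a restriction removed for unweighted steps in~\cite{BDR25}.

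In a model \emph{with interacting boundaries} \cite{TOR14,BOR19}, visits to the axes are weighted too. Fix weights $d_v>0$ for $v\in\calS$, with $d_v=0$ for $v\notin\calS$, and Boltzmann weights $a,b>0$. Consider a walk in $\N^2$ that starts at the origin. Its weight is the product of the weights of its steps, times $a$ for each step ending on the $x$-axis and $b$ for each step ending on the $y$-axis. Writing $n$ for the length and $(i,j)$ for the endpoint, set
\[
Q(x,y)=\sum_{w}\mathrm{weight}(w)\,x^iy^jt^n .
\]
This series is \emph{$x$-D-algebraic} if $Q,\partial_xQ,\partial_x^2Q,\dots$ are algebraically dependent over $\C(x,y,t)$, and likewise for $y$. We write $\Fpar$ for the field generated over $\mathbb{Q}$ by the $d_v$, $a$ and $b$.

\subsection*{Contribution}
We give a new proof of the following classification, due to Bonnet \cite[Theorem~5.8]{Bon26}.

\begin{theorem*}
Let $\calS$ be one of $\calS_1,\dots,\calS_5$, with arbitrary positive weights.
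\begin{enumerate}
\item If $\calS\in\{\calS_1,\calS_2\}$ and $a+b=ab$, then $Q(x,y)$ is \textbf{rational}. It equals $1/\big((1-\xi x)(1-\eta y)\big)$, where
\[
\xi=\frac{a d_{1,0}t+ab\,d_{1,-1}d_{0,1}t^2}{1-ab\,d_{1,-1}d_{-1,1}t^2},\qquad
\eta=\frac{b d_{0,1}t+ab\,d_{-1,1}d_{1,0}t^2}{1-ab\,d_{1,-1}d_{-1,1}t^2}.
\]
\item If $\calS=\calS_3$ and $a=b=2$, then $Q(x,y)$ is \textbf{algebraic} of degree $4$, and
\begin{align*}
Q(x,0)&=\Big(1-\frac{4d_{1,1}d_{1,-1}t^2x^2}{1-4d_{1,-1}d_{-1,1}t^2}\Big)^{-1/2},\\
Q(0,y)&=\Big(1-\frac{4d_{1,1}d_{-1,1}t^2y^2}{1-4d_{1,-1}d_{-1,1}t^2}\Big)^{-1/2}.
\end{align*}
\item Otherwise $Q(x,y)$ is \textbf{neither $x$-D-algebraic nor $y$-D-algebraic}.

Moreover, fix a real number $t>0$ that is either sufficiently small, or transcendental over $\Fpar$ and such that $Q$ converges for $|x|,|y|<1$. Then none of the functions $Q(\cdot,y_0)$ and $Q(x_0,\cdot)$, for $|x_0|,|y_0|<1$, is D-algebraic.
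\end{enumerate}
\end{theorem*}

The proof in~\cite{Bon26} has two parts. The first adapts~\cite{DHRS20} and uses a theorem of Ishizaki to reduce the problem to two \emph{decoupling equations}. We keep this reduction and prove it again in a few lines. Ishizaki's theorem is the only result we quote.

The second part \cite[Sections~3--5 and Appendix~A]{Bon26} contains most of the work. It propagates poles along the orbits of an infinite group, and computes in Maple, for each set of steps, a matrix of distances between critical points as a function of the weights. It then needs a table of signed decouplings and a separate argument for $\calS_1$ with $b=2$. We replace all of this by Propositions~\ref{prop:hom} and~\ref{prop:inhom}, which follow no pole along an orbit and compute no distance. They also apply to every small $t$, whereas $t$ is transcendental in~\cite{Bon26}.

The tools behind these propositions have precedents. Adding up the orders of a function over a class modulo $q^{\Z}$ is classical (see \cite{PS97}, and \cite{BEFHR21} for decoupling problems). Our estimates as $t\to0$ are related to the valuation arguments of \cite{BM10,Bon26}, but we apply them to the poles of the generating function itself, which the counting problem already localizes.

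\subsection*{Organization of the paper}
Section~\ref{sec:walks} derives the functional equations, and Section~\ref{sec:strategy} shows that D-algebraicity leaves two possibilities. Section~\ref{sec:decoupling} proves that they lead to the two exceptional families. The theorem is deduced in Section~\ref{sec:classification}. Section~\ref{sec:comments} shows that a condition on the numerical value of $t$ is necessary.

\section{From quadrant walks to $q$-difference equations}\label{sec:walks}

\subsection{Generating function and functional equation}
Put
\begin{gather*}
\alpha=td_{1,-1},\quad \beta=td_{-1,1},\quad \lambda=td_{1,0},\quad \mu=td_{0,1},\quad \nu=td_{1,1},\\
A=1-\tfrac1a,\qquad B=1-\tfrac1b,\qquad \omega=1-A-B,\qquad S(x,y)=\textstyle\sum d_{i,j}x^iy^j.
\end{gather*}
Thus $A,B<1$, and $a+b=ab$ is equivalent to $\omega=0$.

Let $Q_{i,j}\in\R[[t]]$ be the coefficient of $x^iy^j$ in $Q$. The first step of a walk increases $i+j$ and no step decreases it. So no walk returns to the origin, and $Q_{0,0}=1$. Removing the last step gives, for $i,j\ge1$,
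\begin{equation}\label{eq:rec}
\begin{aligned}
Q_{i,j}&=\alpha Q_{i-1,j+1}+\beta Q_{i+1,j-1}+\lambda Q_{i-1,j}+\mu Q_{i,j-1}+\nu Q_{i-1,j-1},\\
Q_{i,0}&=a\,(\alpha Q_{i-1,1}+\lambda Q_{i-1,0}),\\
Q_{0,j}&=b\,(\beta Q_{1,j-1}+\mu Q_{0,j-1}).
\end{aligned}
\end{equation}
The right-hand sides carry a factor $t$, so this system has a unique solution in $\R[[t]]$ with $Q_{0,0}=1$. Dividing the last two lines by $a$ and $b$ and summing, we get the functional equation of~\cite{BOR19}:
\begin{equation}\label{eq:func}
(1-tS(x,y))\,Q(x,y)=\omega+\Big(A-\alpha\frac xy\Big)Q(x,0)+\Big(B-\beta\frac yx\Big)Q(0,y).
\end{equation}

From here to the end of Section~\ref{sec:decoupling}, $t$ is a \emph{small} real number. This means $0<t<t_0$, where the threshold $t_0$ will be lowered finitely many times. Both $t_0$ and the constants implied by $O(\cdot)$ depend only on the $d_v$, $a$ and~$b$.

We work in the coordinates $X=1/x$, $Y=1/y$, and set
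\[
F(X)=xQ(x,0)=\sum_{i\ge0}\frac{Q_{i,0}}{X^{i+1}},\qquad
G(Y)=yQ(0,y)=\sum_{j\ge0}\frac{Q_{0,j}}{Y^{j+1}}.
\]

\begin{lemma}\label{lem:bound}
Let $\kappa=\max(1,a,b)\,S(1,1)$. The series $Q(x,y)$ converges absolutely for $|x|,|y|\le1$. The series $F$ converges for $|X|>\kappa t$, and $G$ for $|Y|>\kappa t$. If $\calS=\calS_1$, then $F$ converges for $|X|>(\kappa t)^2$.
\end{lemma}

\begin{proof}
Take $\kappa t\le\frac12$. The walks of length $n$ have total weight at most $\kappa^n$, whence the first claim. A walk ending at $(i,0)$ or $(0,i)$ has at least $i$ steps, so $Q_{i,0}$ and $Q_{0,i}$ are at most $2(\kappa t)^i$. For $\calS_1$, a walk ending at $(i,0)$ has $i$ steps $(0,1)$ and at least $i$ steps $(1,-1)$, so $Q_{i,0}\le2(\kappa t)^{2i}$.
\end{proof}

\subsection{The kernel curve}
The equation $tS(x,y)=1$ becomes that of a conic $E\subset\C^2$:
\[
K(X,Y):=\alpha Y^2-XY+\beta X^2+\lambda Y+\mu X+\nu=0.
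\]
By \eqref{eq:func}, at the points of $E$ with $|X|,|Y|>1$ we have
\begin{equation}\label{eq:curve}
\omega+\gamma_1F(X)+\gamma_2G(Y)=0,\quad\text{where }\gamma_1=AX-\alpha Y,\ \ \gamma_2=BY-\beta X.
\end{equation}

We now derive the parametrization of $E$ used in~\cite{DHRS20}. Let
\[
\delta=\sqrt{1-4\alpha\beta},\qquad p_\pm=\frac{1\pm\delta}{2},\qquad q=\frac{p_-}{p_+}\in(0,1).
\]
Then $p_++p_-=1$ and $p_+p_-=\alpha\beta$. Both $p_-$ and $q$ tend to $0$ with $t$. The centre of $E$ is given by $X_*=(\lambda+2\alpha\mu)/\delta^2$ and $Y_*=(\mu+2\beta\lambda)/\delta^2$. The number
\[
c:=K(X_*,Y_*)=\nu+\tfrac12(\lambda Y_*+\mu X_*)
\]
satisfies $c>0$ and $c\ge\nu$. With $U=X-X_*$ and $V=Y-Y_*$, the equation of $E$ reads $(\alpha V-p_-U)(p_+U-\alpha V)=\alpha c$. Setting the two factors equal to $\sqrt{\alpha c}\,s$ and $\sqrt{\alpha c}/s$ identifies $E$ with $\C^*$, through
\begin{equation}\label{eq:param}
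X(s)=X_*+\frac{\sqrt{\alpha c}}{\delta}\Big(s+\frac1s\Big),\qquad
Y(s)=Y_*+\frac{\sqrt{\beta c}}{\delta}\Big(z+\frac1z\Big),\qquad z=\frac{\sqrt q}{s}.
\end{equation}
The rational functions of $s$ invariant under $s\mapsto1/s$ are those of $X(s)$, and the ones invariant under $s\mapsto q/s$ are those of $Y(s)$. Substituting, we find
\begin{equation}\label{eq:gamma}
\begin{aligned}
\gamma_1(s)&=AX_*-\alpha Y_*+\frac{\sqrt{\alpha c}}{\delta}\Big((A-p_+)\,s+\frac{A-p_-}{s}\Big),\\
\gamma_2(s)&=BY_*-\beta X_*+\frac{\sqrt{\beta c}}{\delta}\Big((B-p_+)\,z+\frac{B-p_-}{z}\Big).
\end{aligned}
\end{equation}
So each $\gamma_i$ is nonzero, has no pole in $\C^*$, and has at most two zeros there, counted with multiplicity. When $A=B=\frac12$, these formulas reduce to
\begin{equation}\label{eq:half}
2\gamma_1(s)=\lambda-\sqrt{\alpha c}\,\Big(s-\frac1s\Big),\qquad
2\gamma_2(s)=\mu-\sqrt{\beta c}\,\Big(z-\frac1z\Big).
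\end{equation}

\subsection{The $q$-difference equations}
Both $X(s)$ and $Y(s)$ tend to infinity as $s\to0$ and as $s\to\infty$. Near $s=0$ we may therefore define holomorphic functions $\Ft(s)=F(X(s))$ and $\Gt(s)=G(Y(s))$, and apply \eqref{eq:curve} at $s$ and at $1/s$. Since $X(1/s)=X(s)$ and $Y(1/s)=Y(qs)$, this gives
\begin{align}
\omega+\gamma_1(s)\Ft(s)+\gamma_2(s)\Gt(s)&=0,\label{eq:q1}\\
\omega+\gamma_1(1/s)\Ft(s)+\gamma_2(1/s)\Gt(qs)&=0.\label{eq:q2}
\end{align}
Eliminating $\Ft$ yields an equation
\begin{equation}\label{eq:qdiff}
\Gt(qs)=r_1(s)\Gt(s)+r_0(s),\qquad r_0,r_1\in\C(s),\quad r_1\neq0.
\end{equation}
It continues $\Gt$ meromorphically from any disc $|s|<\rho$ to the disc $|s|<\rho/q$, and hence to all of $\C$.

\section{Strategy of the proof}\label{sec:strategy}

A function of one variable is D-algebraic if and only if it generates, together with its derivatives, a field of finite transcendence degree over the rational functions. This property is preserved when we add or multiply by a rational function. By the chain rule, it is also preserved by a nonconstant rational change of variable.

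\begin{theorem}[{Ishizaki \cite[Theorem~1.2]{Ish98}}]\label{thm:ishizaki}
Let $0<|q|<1$ and $r_0,r_1\in\C(s)$. Let $h$ be a meromorphic function on $\C$ with $h(qs)=r_1(s)h(s)+r_0(s)$. If $h$ is D-algebraic, then $h$ is rational.
\end{theorem}

The next lemma is a variant of the splitting into symmetric and antisymmetric parts in \cite[Lemma~2.2]{Bon26}.

\begin{lemma}\label{lem:dichotomy}
If $Q(x,0)$ or $Q(0,y)$ is D-algebraic, then one of the following holds.
\begin{enumerate}
\item[(H)] There are nonzero $u,v\in\C(s)$ such that
\[
\gamma_1u+\gamma_2v=0,\qquad u(1/s)=-u(s),\qquad v(q/s)=-v(s).
\]
\item[(I)] $F(X)$ and $G(Y)$ are rational functions.
\end{enumerate}
\end{lemma}

\begin{proof}
One of $\Ft$, $\Gt$ is D-algebraic, hence both are by \eqref{eq:q1}. By \eqref{eq:qdiff} and Theorem~\ref{thm:ishizaki}, $\Gt$ is rational, and so is $\Ft$ by \eqref{eq:q1}. We may then replace $s$ by $1/s$ in \eqref{eq:q2} and subtract the result from \eqref{eq:q1}. This gives $\gamma_1u+\gamma_2v=0$ for
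\[
u(s)=\Ft(s)-\Ft(1/s),\qquad v(s)=\Gt(s)-\Gt(q/s).
\]
Either $u$ and $v$ are both nonzero, which is (H), or both vanish. In the latter case $\Ft\in\C(X(s))$ and $\Gt\in\C(Y(s))$, which is (I).
\end{proof}

\section{The two decoupling equations}\label{sec:decoupling}

\subsection{Homogeneous equation: a parity count}

\begin{proposition}\label{prop:hom}
If $t$ is small and \textup{(H)} holds, then $\calS=\calS_3$ and $a=b=2$.
\end{proposition}

\begin{proof}
Consider the four disjoint classes
\[
q^{\Z},\qquad -q^{\Z},\qquad \sqrt q\,q^{\Z},\qquad -\sqrt q\,q^{\Z}.
\]
Each is stable under $s\mapsto1/s$ and $s\mapsto q/s$, and contains exactly one of the fixed points $\pm1,\pm\sqrt q$ of these involutions. By antisymmetry, $u$ has the same order at $s$ and at $1/s$, and has odd order at $\pm1$. So the sum of its orders is odd on each of the first two classes and even on each of the last two. For $v$ it is the other way round. Hence $\gamma_1/\gamma_2=-v/u$ has odd total order on every class, and every class contains a zero of $\gamma_1\gamma_2$. There are at most four such zeros, so
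\begin{equation}\label{eq:star}
\text{$\gamma_1$ and $\gamma_2$ have two zeros each, and these lie one in each class.}\tag{$\star$}
\end{equation}

\emph{We have $\nu>0$.} Otherwise the point $(0,0)$ lies on $E$ and is a common zero of $\gamma_1$ and $\gamma_2$, contrary to \eqref{eq:star}.

\emph{We have $A=B=\frac12$.} By \eqref{eq:gamma}, the product of the zeros of $\gamma_1$ is
\[
R=\frac{A-p_-}{A-p_+}.
\]
By \eqref{eq:star}, $R=\pm q^{m/2}$ for some $m\in\Z$, and $R\notin q^{\Z}$ because the two zeros lie in different classes. This excludes $A=0$, which gives $R=q$. As $t\to0$, the quotient $R$ therefore has the finite nonzero limit $A/(A-1)$, while $q\to0$. So $\sqrt q<|R|<1/\sqrt q$ for small $t$. This forces $R=-1$, that is, $A=\frac12$. The map $s\mapsto z=\sqrt q/s$ permutes the four classes, so the same argument applied to $\gamma_2$ gives $B=\frac12$.

\emph{We have $\lambda=\mu=0$.} By \eqref{eq:half} and $c\ge\nu$, a zero $s=\pm q^{m/2}$ of $\gamma_1$ satisfies
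\[
\big|q^{m/2}-q^{-m/2}\big|=\frac{\lambda}{\sqrt{\alpha c}}\le\frac{d_{1,0}}{\sqrt{d_{1,-1}d_{1,1}}}.
\]
The bound does not depend on $t$. For small $t$ it forces $m=0$, and then $\lambda=0$. In the same way $\mu=0$.
\end{proof}

\subsection{Inhomogeneous equation: the poles are small}

\begin{proposition}\label{prop:inhom}
If $t$ is small and \textup{(I)} holds, then $\calS\in\{\calS_1,\calS_2\}$ and $a+b=ab$.
\end{proposition}

\begin{proof}
Equation \eqref{eq:curve} is now an identity between rational functions on $E$. By Lemma~\ref{lem:bound}, all poles of $F$ and $G$ are $O(t)$. The function $G$ is nonzero and vanishes at infinity, so it has a pole. Let $Y_0$ be any pole of $G$, and let $X_0,X_1$ be the roots of $K(X,Y_0)$. Then
\begin{equation}\label{eq:vieta}
\beta(X_0+X_1)=Y_0-\mu,\qquad \beta X_0X_1=\alpha Y_0^2+\lambda Y_0+\nu.
\end{equation}

\emph{One of $X_0,X_1$ is a pole of $F$.} For $Y\ne Y_0$ close to $Y_0$, the roots $X,X'$ of $K(\cdot,Y)$ are distinct. Subtracting the instances of \eqref{eq:curve} at $(X,Y)$ and $(X',Y)$ gives
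\[
\beta\,G(Y)=\frac{(AX-\alpha Y)F(X)-(AX'-\alpha Y)F(X')}{X-X'}.
\]
If $F$ were holomorphic at $X_0$ and $X_1$, this divided difference would stay bounded as $Y\to Y_0$, even when $X_0=X_1$. We may thus assume that $X_0$ is a pole of $F$.

Now $X_0$ and $Y_0$ are $O(t)$, so $K(X_0,Y_0)=0$ gives $d_{1,1}t=\nu=O(t^2)$. For small $t$ this means $d_{1,1}=0$. Hence $\calS\in\{\calS_1,\calS_2\}$, and in particular $d_{0,1}>0$.

\emph{The root $X_1$ is not a pole of $F$.} Suppose that it is. The first equation of \eqref{eq:vieta} gives $Y_0=d_{0,1}t+O(t^2)$, and we compare the two sides of the second. For $\calS_2$ they are $O(t^3)$ and $d_{1,0}d_{0,1}t^2+O(t^3)$. For $\calS_1$, where the poles of $F$ are $O(t^2)$, they are $O(t^5)$ and $d_{1,-1}d_{0,1}^2t^3+O(t^4)$. Both cases are impossible for small~$t$.

\emph{The function $G$ has a single pole, which is simple.} By the previous step, $\gamma_2G=-\omega-\gamma_1F$ is holomorphic at the point $P=(X_1,Y_0)$ of $E$. So $\gamma_2$ vanishes at $P$, to an order at least that of the pole $Y_0$. In particular $\beta X_1=BY_0$, and \eqref{eq:vieta} becomes
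\begin{equation}\label{eq:pole}
Y_0=b\,(\beta X_0+\mu),\qquad BX_0Y_0=(\alpha Y_0+\lambda)Y_0.
\end{equation}
As $\beta X_0=O(t^2)$, the first equation shows that $Y_0\neq0$. Since $\nu=0$, the point $(0,0)$ is a zero of $\gamma_2$ on $E$. Therefore $P$ is the only other zero, and it is simple. So $Y_0$ is unique and is a simple pole.

\emph{Conclusion.} Expanding at infinity, we get $G(Y)=1/(Y-Y_0)$ and $Y_0=Q_{0,1}$. By \eqref{eq:rec},
\[
Q_{0,1}=b\,(\beta Q_{1,0}+\mu),\qquad (1-A)\,Q_{1,0}=\alpha Q_{0,1}+\lambda.
\]
Comparing with \eqref{eq:pole} gives first $X_0=Q_{1,0}$, and then $BQ_{1,0}=(1-A)Q_{1,0}$. The walk with steps $(0,1),(1,-1)$ shows that $Q_{1,0}>0$. Hence $\omega=0$.
\end{proof}

\section{Classification}\label{sec:classification}

We now prove the three parts of the theorem.

\subsection{The rational case}\label{sec:rational}
The series $\xi$ and $\eta$ of the theorem solve the linear system
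\[
\xi=a(\alpha\eta+\lambda),\qquad \eta=b(\beta\xi+\mu).
\]
So the array $\xi^i\eta^j$ satisfies the last two lines of \eqref{eq:rec}. It satisfies the first line if $K(\xi,\eta)=0$, and
\begin{equation}\label{eq:product}
K(\xi,\eta)=\eta(\alpha\eta+\lambda)+\xi(\beta\xi+\mu)+\nu-\xi\eta=\nu+\omega\,\xi\eta.
\end{equation}
In case (1) we have $\nu=\omega=0$. By uniqueness, $Q_{i,j}=\xi^i\eta^j$. \qed

\subsection{The algebraic case}
In case (2) we have $A=B=\frac12$, $c=\nu$, and $\omega=\lambda=\mu=X_*=Y_*=0$. Let $t$ be small. By \eqref{eq:q1}, we may set $h=\gamma_1\Ft=-\gamma_2\Gt$. By \eqref{eq:half},
\[
\gamma_1(1/s)=-\gamma_1(s),\qquad \gamma_2(1/s)=-\gamma_2(qs),
\]
so \eqref{eq:q2} reads $h(qs)=h(s)$. Since $F(X)\sim1/X$ at infinity, $h(s)\to\delta/2$ as $s\to0$. Hence $h$ is the constant $\delta/2$. From \eqref{eq:param} and \eqref{eq:half} we also get $4\gamma_1^2=\delta^2X^2-4\alpha\nu$ and $4\gamma_2^2=\delta^2Y^2-4\beta\nu$. Therefore
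\[
Q(x,0)^2=\frac{1}{1-4\alpha\nu x^2/\delta^2},\qquad Q(0,y)^2=\frac{1}{1-4\beta\nu y^2/\delta^2}.
\]
These identities hold for all small $t$, hence as power series in $t$. Together with $Q(0,0)=1$, they give the stated formulas.

Neither of the two fractions above, nor their product, is a square in $\C(x,y,t)$, since each has a simple pole in $x$ or in $y$. By \eqref{eq:func}, $Q=R_1Q(x,0)+R_2Q(0,y)$ with nonzero $R_1,R_2\in\C(x,y,t)$. So $Q$ has exactly four conjugates, namely $\pm R_1Q(x,0)\pm R_2Q(0,y)$. \qed

\subsection{All other cases}
Assume that we are in neither case (1) nor case (2). For every small $t$, Lemma~\ref{lem:dichotomy} and Propositions~\ref{prop:hom} and~\ref{prop:inhom} show that neither $Q(x,0)$ nor $Q(0,y)$ is D-algebraic.

This conclusion extends to every transcendental value $t_1$ allowed in the theorem. Indeed, the equations \eqref{eq:rec} on the antidiagonal $i+j=n$ form a finite linear system whose matrix is the identity modulo $t$. By induction on $n$ we get $Q_{i,j}\in\Fpar(t)$, as in \cite{MR09,BDR25}. Choose a small $t_2$ transcendental over $\Fpar$, and an automorphism of $\C$ that fixes $\Fpar$ and sends $t_1$ to $t_2$. Applied to the coefficients, it would turn a differential equation for $Q(x,0)$ or $Q(0,y)$ at $t_1$ into one at $t_2$.

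Fix a value of $t$ of either kind, and let $0<|y_0|<1$. By \eqref{eq:func}, $Q(x,0)$ belongs to $\C(x)+\C(x)\,Q(x,y_0)$. So $Q(\cdot,y_0)$ is not D-algebraic. The same holds for $Q(x_0,\cdot)$.

Finally, suppose that the formal series $Q$ satisfies a nontrivial polynomial differential equation in $x$, with coefficients in $\C[x,y,t]$. The equation stays nontrivial for some small value of $t$ and some $y=y_0$ in the open unit disc, which contradicts the previous paragraph. The argument for $y$ is the same. \qed

\section{Conclusion and comments}\label{sec:comments}

\subsection{The relation $a+b=ab$}
A direct explanation of this relation is requested in \cite[Section~6.2]{Bon26}. Section~\ref{sec:rational} provides one, although not a bijective one. The two boundary recurrences select a single array $\xi^i\eta^j$. In the absence of the step $(1,1)$, this array satisfies the interior recurrence exactly when $1/a+1/b=1$. Such product forms are familiar from the compensation approach to random walks in the quadrant~\cite{AWZ93}.

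\subsection{Special values of $t$}
Part (3) of the theorem does not extend to every numerical value of $t$, because \eqref{eq:product} may vanish at isolated values. Take $\calS_5$ with all $d_v=1$, $a=b=10/3$ and $t=1/10$. The array $2^{-i-j}$ then satisfies \eqref{eq:rec}. By induction on the length, it bounds the partial sums of the series $Q_{i,j}$, which therefore converge. Suppose that the differences $2^{-i-j}-Q_{i,j}\ge0$ are not all zero, and let $M>0$ be their maximum on the first antidiagonal where one of them is nonzero. Then \eqref{eq:rec} gives $M\le M/3$, which is absurd. At this value of $t$ we thus have
\[
Q(x,y)=\frac{4}{(2-x)(2-y)},
\]
although the model belongs to case (3). This is consistent with~\cite{Bon26}, where the numerical value of $t$ is taken transcendental over $\Fpar$ throughout the proof.

\end{document}
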